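# Categorical symmetric Howe duality by polynomial division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cautis and Kamnitzer constructed a categorical loop $\mathfrak{sl}_n$ action on coherent sheaves on spaces of lattice chains, categorifying $\mathrm{Sym}^N(\mathbb C^n\otimes\mathbb C^m)$. We give a short, self-contained proof of their theorem. The main step is an explicit formula: the composites $FE$ and $EF$ are the quotients of one sheaf of rings by two characteristic polynomials. The commutator relation is then division with remainder.

## 1. Introduction

### 1.1. The theorem

Fix $m,n\ge 1$ and $N\ge 0$, and put $d=mN$. For $\mathbf k\in\mathbb Z_{\ge0}^n$ with sum $N$, let
$$
Y(\mathbf k)=\{\mathbb C[z]^m=L_0\subset L_1\subset\dots\subset L_n\subset\mathbb C(z)^m:\ zL_r\subset L_r,\ \dim L_r/L_{r-1}=k_r\}.
$$
This is the variety denoted $\mathbb Y(\underline k)$ in [CK]. For all other $\mathbf k\in\mathbb Z^n$, put $Y(\mathbf k)=\emptyset$. We also write $L_r/L_s$ for the tautological bundles.

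The group $\mathbb C^\times$ acts by $z\mapsto t^2z$. The equivariant shift $\{1\}$ is normalized so that a function of degree $r$ is a map $\mathcal O\to\mathcal O\{r\}$. The operator $z$ has degree $2$.

Let $\mathcal K$ be the 2-category with objects $\mathbf k$ whose 1-morphisms $\mathbf k\to\mathbf k'$ are the kernels in $D^b\mathrm{Coh}^{\mathbb C^\times}(Y(\mathbf k)\times Y(\mathbf k'))$ with support proper over the target. Composition is convolution, and $1_{\mathbf k}=\mathcal O_\Delta$. This 2-category is $\mathbb C$-linear, triangulated, idempotent complete, and graded by $\{1\}$.

For $1\le i<n$, let $\alpha_i=(0,\dots,-1,1,\dots,0)$, with $-1$ in position $i$. Define
$$
C_i(\mathbf k)=\{(L,L'):\ L_i'\subset L_i,\ L'_r=L_r\text{ for }r\ne i\}\subset Y(\mathbf k)\times Y(\mathbf k+\alpha_i).
$$
This variety is $Y(\dots,k_i-1,1,k_{i+1},\dots)$, and it carries the line bundle $\mathcal L_i=L_i/L_i'$. For $\ell\in\{0,1\}$, it supports the two kernels
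$$
E_{i,\ell}1_{\mathbf k}=\mathcal L_i^{-\ell}[i\ell]\{k_i-1-i\ell\},\qquad
1_{\mathbf k}F_{i,-\ell}=\mathcal L_i^{\ell}[-i\ell]\{k_{i+1}+i\ell\}.
$$
The first goes from $\mathbf k$ to $\mathbf k+\alpha_i$, and the second goes back. We write $E_i,F_i$ when $\ell=0$. An element $\theta=(\theta_1,\dots,\theta_n)$ of the span of the $\alpha_i$ acts on $1_{\mathbf k}$ by the degree $2$ function $\sum_r\theta_r\operatorname{tr}(z\mid L_r/L_{r-1})$.

Write $\bigoplus_{[c]}\mathcal P=\bigoplus_{r=0}^{c-1}\mathcal P\{c-1-2r\}$ and $\lambda=\langle\mathbf k,\alpha_i\rangle=k_{i+1}-k_i$.

**Theorem 1** (Cautis–Kamnitzer [CK, Theorem 5.1 and Corollary 6.2]). *These data form an $(L\mathfrak{gl}_n,\theta)$ action on $\mathcal K$. That is, the following hold for all $\ell,\ell'\in\{0,1\}$.*

- **(A1)** *All spaces of 2-morphisms are finite dimensional. The space $\operatorname{Hom}(1_{\mathbf k},1_{\mathbf k}\{r\})$ is zero for $r<0$, and is one-dimensional for $r=0$ if $1_{\mathbf k}\ne0$.*
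- **(A2)** *The right and left adjoints of $E_{i,\ell}1_{\mathbf k}$ are $1_{\mathbf k}F_{i,-\ell}\{\lambda+1\}$ and $1_{\mathbf k}F_{i,-\ell}\{-\lambda-1\}$.*
- **(A3)** *If $\lambda\ge0$, then $E_{i,\ell}F_{i,-\ell}1_{\mathbf k}\cong F_{i,-\ell}E_{i,\ell}1_{\mathbf k}\oplus\bigoplus_{[\lambda]}1_{\mathbf k}$. If $\lambda\le0$, then $F_{i,-\ell}E_{i,\ell}1_{\mathbf k}\cong E_{i,\ell}F_{i,-\ell}1_{\mathbf k}\oplus\bigoplus_{[-\lambda]}1_{\mathbf k}$.*
- **(A4)** *For $i\ne j$, $F_{j,-\ell'}E_{i,\ell}\cong E_{i,\ell}F_{j,-\ell'}$.*
- **(A5)** *There is a kernel $E^{(2)}_{i,\ell}$ with $E_{i,\ell}E_{i,\ell}\cong E^{(2)}_{i,\ell}\{1\}\oplus E^{(2)}_{i,\ell}\{-1\}$. At any weight where it is nonzero, the map $I\theta I:E_{i,\ell}E_{i,\ell}\to E_{i,\ell}E_{i,\ell}\{2\}$ is nonzero between the two summands $E^{(2)}_{i,\ell}\{1\}$ exactly when $\langle\theta,\alpha_i\rangle\neq0$.*
- **(A6)** *For $|i-j|=1$, the spaces of maps*
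$$
\alpha:E_iE_{j,1}1_{\mathbf k}\{-1\}\to E_{j,1}E_i1_{\mathbf k},\qquad \beta:E_jE_{i,1}1_{\mathbf k}\{-1\}\to E_{i,1}E_j1_{\mathbf k}
$$
*are both one-dimensional or both zero. If $\alpha,\beta$ span them, then $\operatorname{Cone}(\alpha)\cong\operatorname{Cone}(\beta)$.*
- **(A7)** *If $\gamma$ is $\alpha_i$ or $\alpha_i+\alpha_{i+1}$, then $1_{\mathbf k+r\gamma}=0$ for $|r|\gg0$.*
- **(A8)** *If $i\ne j$ and $1_{\mathbf k+\alpha_i},1_{\mathbf k+\alpha_j}$ are nonzero, then so are $1_{\mathbf k}$ and $1_{\mathbf k+\alpha_i+\alpha_j}$.*

*Moreover, with $q$ acting as $\{1\}$, there is an isomorphism of $U_q(\mathfrak{sl}_n)$-modules*
$$
\bigoplus_{\mathbf k}K_0^{\mathbb C^\times}(Y(\mathbf k))\otimes_{\mathbb Z[q^{\pm1}]}\mathbb C(q)\ \cong\ \mathrm{Sym}^N(\mathbb C^n\otimes\mathbb C^m),
$$
*where the right side denotes the $q$-deformation of the classical module.*

### 1.2. Previous work

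The only earlier proof I know is the original one, which has four main stages.

1. Smoothness of $Y(\mathbf k)$ is deduced from the Mirković–Vybornov isomorphism and the orbit structure of the affine Grassmannian.
2. The forgetful maps are shown to be small, using semismallness of convolution and Beilinson–Drinfeld factorization. This is used to find their dualizing sheaves.
3. Their direct images are computed by Kawamata–Viehweg vanishing, normalization, and a splitting argument using duality.
4. Relation (A3) is derived by induction on $k_i+k_{i+1}$ and Krull–Schmidt cancellation.

In the November 2016 version, the inductive step at $(k_i,k_{i+1})=(a,b)$ invokes the cases $(a,1)$ and $(1,b)$, so the case $a=1<b$ needs a further argument. The proof below treats all weights at once.

The theorem is applied to exotic t-structures in [CKo] and to modular representations in [NZ]. There are related actions of a shifted quantum loop algebra on derived categories of Quot schemes [MN], and of a shifted Yangian on the cohomology of nested Quot schemes [Ka]. For other Hecke correspondences, Neguţ [Ne], Zhao [Z1, Z2], and Jiang and Zong [JZ] compare two composites by passing to a moduli space of quadruples or a common derived blow-up.

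### 1.3. What is new

The new ingredient is Proposition 4. It gives an explicit sheaf of rings $\mathcal R$, with a distinguished section $x$, such that up to a common shift
$$
F_iE_i=\mathcal R/\chi_U(x),\qquad E_iF_i=\mathcal R/\chi_Q(x).
$$
Here $\chi_U$ and $\chi_Q$ are characteristic polynomials of degrees $k_i$ and $k_{i+1}$. Division with remainder gives (A3), with an explicit isomorphism. A special case of the same formula gives (A5).

None of the four stages above is needed. Smoothness follows by choosing a basis, and the dualizing sheaves come from the adjunction formula. The only cohomology calculation is that of one Koszul complex on projective space. We use no blow-ups or derived schemes, and no result of [CK].

Several supporting ideas are not new. Smoothness of nested Quot schemes of points on a curve is well known (see [MR, Proposition 4.1]). Lemma 3 is a standard calculation (compare [MN, Lemma 2]). The two exact sequences in §4, the argument for (A4), and the fixed-point count in §6 follow [CK]. All of these are proved here.

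## 2. Reductions

Pair $L_0$ with $\mathbb C(z)^m/L_0$ by $(f,g)\mapsto\operatorname{Res}_\infty\sum_r f_rg_r\,dz$. For each nonzero polynomial $p$, this gives a perfect pairing between $L_0/pL_0$ and $p^{-1}L_0/L_0$, for which $z$ is self-adjoint. Thus $Y(\mathbf k)$ is the nested Quot scheme of chains of $\mathbb C[z]$-module quotients
$$
L_0\twoheadrightarrow (L_n/L_0)^*\twoheadrightarrow\dots\twoheadrightarrow(L_1/L_0)^*.
$$
The characteristic polynomial of $z$ on $L_n/L_0$ defines an equivariant map $\mathrm{ch}:Y(\mathbf k)\to\mathbb A^N$, where the coordinates of $\mathbb A^N$ have degrees $2,4,\dots,2N$. This map is projective: it is the restriction over $\mathrm{Sym}^N\mathbb A^1$ of the support map of the nested Quot scheme of $\mathbb P^1$.

**Lemma 2.** *Every nonempty $Y(\mathbf k)$ is smooth and irreducible of dimension $d$. Let $\widetilde Y\to Y(\mathbf k)$ be the principal bundle of bases of $L_n/L_0$ adapted to the flag. Then the matrix of $z$ on $L_r/L_{r-1}$ defines a smooth map $\widetilde Y\to\mathfrak{gl}_{k_r}$.*

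*Proof.* Let $\mathfrak p$ be the space of block upper triangular matrices of type $\mathbf k$. A point of $\widetilde Y$, over any base, is a matrix $z\in\mathfrak p$ together with $m$ covectors that generate $(\mathbb C^N)^*$ under $z$. So $\widetilde Y$ is open in the vector space $\mathfrak p\times\mathbb C^{mN}$. The structure group has dimension $\dim\mathfrak p$, and the map to $\mathfrak{gl}_{k_r}$ is a linear projection. ∎

**Reduction to the universal matrix.** Let $B$ be one of these varieties, and let $M=L_r/L_{r-1}$ have rank $c$. We will consider schemes $Z\to B$ that parametrize configurations of $z$-stable subspaces of $M$. Their formation commutes with base change. By Lemma 2 and flat base change, the following can be checked after replacing $B$ by $\mathfrak{gl}_c$ and $z$ by the universal matrix:

- that $\dim Z\le\dim B$;
- that a natural map to a derived direct image is an isomorphism;
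- that a natural sequence of sheaves is exact.

In each application the maps are defined equivariantly over $B$, so the check can ignore the $\mathbb C^\times$-action.

**Convolution.** Let $C\subset Y\times Y'$ and $C'\subset Y'\times Y''$ be two of the correspondences $C_i(\mathbf k)$ or their transposes. By Lemma 2, the fibre product $Z=C\times_{Y'}C'$ is locally cut out by $d$ equations in the smooth $2d$-dimensional variety $C\times C'$. If $\dim Z\le d$, these equations form a regular sequence, so the fibre product is Tor-independent. Hence
$$
\dim Z\le d\quad\Longrightarrow\quad \mathcal O_{C'}*\mathcal O_C=R\pi_*\mathcal O_Z,\tag{1}
$$
where $\pi:Z\to Y\times Y''$ is the projection. This applies in particular whenever $Z$ is itself some $Y(\mathbf l)$.

**Removing the loop index.** On $Y(\mathbf k)$, let $\Lambda_i$ be the invertible kernel given by tensoring with
$$
\det(L_i/L_0)[-ir_i]\{ir_i\},\qquad r_i=k_1+\dots+k_i.
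$$
Along $C_i(\mathbf k)$, the number $r_i$ drops by one and the determinant is multiplied by $\mathcal L_i^{-1}$. Therefore
$$
E_{i,1}\cong\Lambda_iE_i\Lambda_i^{-1},\qquad F_{i,-1}\cong\Lambda_iF_i\Lambda_i^{-1}.
$$
Also $\Lambda_i$ commutes with $\theta$, and with $E_j,F_j$ for $j\neq i$. Conjugating by products of the $\Lambda_i$, we see that it suffices to prove (A2)–(A5) for $\ell=\ell'=0$.

## 3. The commutator relation (A3)

### 3.1. One Koszul complex

Let $a\ge1$. Let $A$ be an $a\times a$ matrix of variables, $x$ a further variable, and $w$ a row of $a$ variables. Put
$$
S=\mathbb C[A,x],\qquad \chi=\det(x-A),\qquad P=S[w]/(w(A-x)),\qquad \Sigma=\operatorname{Proj}P,
$$
where $P$ is graded by degree in $w$. Throughout, a matrix or vector in an ideal stands for its entries.

**Lemma 3.** *The scheme $\Sigma$ is smooth of dimension $a^2$. For every $j\ge0$, the natural map $P_j/\chi P_j\to R\Gamma(\Sigma,\mathcal O(j))$ is an isomorphism.*

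*Proof.* By Cramer's rule, $\chi w=0$ in $P$. So $\chi$ vanishes on $\Sigma$, and $\chi P_j=0$ for $j>0$.

For fixed $w\ne0$, the $a$ equations $w(A-x)=0$ are linear in $(A,x)$ and independent. Thus $\Sigma$ is a vector bundle over $\mathbb P^{a-1}$, of dimension $a^2$ and of codimension $a$ in $\mathbb P^{a-1}_S$. Hence $\mathcal O_\Sigma(j)$ has a Koszul resolution with $\mathcal O(j-p)^{\oplus\binom ap}$ in degree $-p$, for $0\le p\le a$.

If $j>0$, every twist $j-p$ exceeds $-a$. So the terms have no higher cohomology, and their sections are given by the graded pieces of $S[w]$. The complex of sections therefore computes $R\Gamma(\Sigma,\mathcal O(j))$. It lies in degrees $\le0$, and its cohomology in degree $0$ is $P_j$. Since a sheaf has no negative cohomology, this case is done.

If $j=0$, the only cohomology of the terms is $H^0(\mathcal O)=S$, in total degree $0$, and $H^{a-1}(\mathcal O(-a))$, in total degree $-1$. So $\mathcal O_\Sigma$ has no higher cohomology, and $S\to H^0(\mathcal O_\Sigma)$ is onto. Since $\Sigma$ is reduced, the kernel is the ideal of the image of $\Sigma$ in $\operatorname{Spec}S$. That image is $\{\chi=0\}$, and the generic determinant $\chi$ is irreducible. So the kernel is $(\chi)$. ∎

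### 3.2. A formula for both composites

Fix $i$ and $\mathbf k$ with $Y(\mathbf k)\neq\emptyset$, and put $a=k_i$ and $b=k_{i+1}$. Let
$$
B=Y(\dots,a+b,\dots),\qquad X=Y(\mathbf k)\times_BY(\mathbf k).
$$
A point $(L,L')$ of $X$ is a point of $B$ together with two $z$-stable $a$-dimensional subspaces
$$
U=L_i/L_{i-1},\qquad U'=L'_i/L_{i-1}
$$
of $M=L_{i+1}/L_{i-1}$. Put $Q=M/U'$. The natural map $\phi:U\to Q$ commutes with $z$, and its zero scheme is the diagonal $\Delta$.

The fibre products in (1) for the two composites are as follows.

- For $F_iE_i$, the scheme $Z_-$ parametrizes $z$-stable hyperplanes in $U$ that are killed by $\phi$.
- For $E_iF_i$, the scheme $Z_+$ parametrizes $z$-stable lines in $Q$ that contain the image of $\phi$.

Let $\pi_\pm:Z_\pm\to X$ be the projections. On either scheme, $\phi$ factors through a line on which $z$ acts by a scalar $x$, a function of degree $2$. This suggests defining
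$$
\mathcal R=\mathcal O_X[x]\big/\big(\wedge^2\phi,\ (z-x)\phi\big).
$$
Let $\chi_U,\chi_Q\in\mathcal O_X[x]$ be the characteristic polynomials of $z$ on $U$ and $Q$.

**Proposition 4.** *We have $\dim Z_\pm\le d$, and there are natural isomorphisms*
$$
\mathcal R/\chi_U\mathcal R\ \xrightarrow{\sim}\ R\pi_{-*}\mathcal O_{Z_-},\qquad
\mathcal R/\chi_Q\mathcal R\ \xrightarrow{\sim}\ R\pi_{+*}\mathcal O_{Z_+}.
$$

*Proof.* The relations defining $\mathcal R$ hold on $Z_\pm$. Also $\chi_U(x)=0$ on $Z_-$ and $\chi_Q(x)=0$ on $Z_+$. This defines the two maps equivariantly. By §2, we may now take $B=\mathfrak{gl}_{a+b}$ and work locally on $X$.

*Coordinates on $X$.* Two subspaces of equal dimension have a common complement. So locally we may write $M=\mathbb C^a\oplus\mathbb C^b$, with $U'$ and $U$ the graphs of maps $\psi$ and $\psi+\phi$. After the change of basis $(u,u')\mapsto(u,u'-\psi u)$, we have $U'=\mathbb C^a$, and $U$ is the graph of $\phi$. An operator preserving $U'$ can be written uniquely as
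$$
z=\begin{pmatrix}A-G\phi&G\\0&D\end{pmatrix},\qquad\text{and then}\qquad z(u,\phi u)=(Au,D\phi u).
$$
It preserves $U$ exactly when $D\phi=\phi A$. The matrices $A$ and $D$ represent $z$ on $U$ and $Q$, and $\phi$ represents the natural map $U\to Q$.

The $2ab$ entries of $\psi$ and $G$ are free and play no further role. Omitting them, we may take
$$
X=\{(A,D,\phi):D\phi=\phi A\},
$$
and the required dimension bound becomes $a^2+b^2$. The transposition $(A,D,\phi)\mapsto(D^t,A^t,\phi^t)$ exchanges the two assertions, so we treat only $Z_-$. If $a=0$, then $Z_-$ is empty and $\chi_U=1$. Assume from now on that $a\ge1$.

*Coordinates on $Z_-$.* Write the hyperplane as $\ker w$. Then $wA=xw$, and $\phi=vw$ for a column vector $v$ that scales inversely to $w$. Put $D'=D-x$. Since $w\neq0$, the equation $D\phi=\phi A$ becomes $D'v=0$. So the equations of $Z_-$ are
$$
w(A-x)=0,\qquad D'v=0,
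$$
and these involve disjoint sets of variables. Let $P'=\mathbb C[D',v]/(D'v)$, graded by degree in $v$. We have shown that
$$
Z_-=\operatorname{Spec}_\Sigma\ \bigoplus_{j\ge0}\mathcal O_\Sigma(j)\otimes_{\mathbb C}P'_j .
$$
The fibre $\operatorname{Spec}P'$ has dimension $b^2$, as one sees by treating $v=0$ and $v\ne0$ separately. Hence $\dim Z_-=a^2+b^2$. By Lemma 3,
$$
R\Gamma(Z_-,\mathcal O)=\Big(\bigoplus_{j\ge0}P_j\otimes_{\mathbb C}P'_j\Big)\Big/(\chi_U).
$$

*Identifying the ring.* The ideal of the Segre embedding is generated by the $2\times2$ minors. In other words, $\phi=vw$ gives
$$
\bigoplus_j\mathbb C[w]_j\otimes\mathbb C[v]_j=\mathbb C[\phi]/(\wedge^2\phi).
$$
Now adjoin $A,x,D'$. The part of the ideal $(w(A-x),D'v)$ having equal degrees in $v$ and $w$ is generated by $vw(A-x)$ and $D'vw$. Therefore
$$
\bigoplus_{j\ge0}P_j\otimes P'_j=\mathbb C[A,x,D',\phi]\big/\big(\wedge^2\phi,\ \phi(A-x),\ D'\phi\big).
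$$
This ring is $\mathcal R$, because $D\phi-\phi A=D'\phi-\phi(A-x)$. ∎

### 3.3. Division with remainder

Let $\mathcal J\subset\mathcal R$ be the ideal generated by $\phi$, so that $\mathcal R/\mathcal J=\mathcal O_\Delta[x]$. For $c\ge0$, let $\mathcal R_{<c}\subset\mathcal R$ be the preimage of the polynomials of degree less than $c$ in $x$.

Let $(\chi,c)$ be either $(\chi_U,a)$ or $(\chi_Q,b)$. In $\mathcal R$ we have $x\phi=z\phi=\phi z$, so the Cayley–Hamilton theorem gives $\chi\mathcal J=0$. Multiplication by $\chi$ is therefore a well-defined map $\mathcal O_\Delta[x]\to\mathcal R$. Unique division by the monic polynomial $\chi$ in $\mathcal O_\Delta[x]$ now gives equivariant decompositions of $\mathcal O_X$-modules
$$
\mathcal R=\mathcal R_{<c}\oplus\bigoplus_{r\ge0}\mathcal O_\Delta\,x^r\chi,\qquad
\mathcal R_{<c'}=\mathcal R_{<c}\oplus\bigoplus_{0\le r<c'-c}\mathcal O_\Delta\,x^r\chi\quad(c'\ge c).\tag{2}
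$$
Here $\mathcal O_\Delta\,x^r\chi\cong\mathcal O_\Delta\{-2c-2r\}$.

The first decomposition shows that $\mathcal R/\chi\mathcal R\cong\mathcal R_{<c}$. In either composite, the shifts in the definitions of $E_i$ and $F_i$ add up to $a+b-1$. So (1) and Proposition 4 give
$$
F_iE_i1_{\mathbf k}\cong\mathcal R_{<a}\{a+b-1\},\qquad E_iF_i1_{\mathbf k}\cong\mathcal R_{<b}\{a+b-1\}.
$$
If $b\ge a$, the second decomposition in (2), with $\chi=\chi_U$, reads
$$
E_iF_i1_{\mathbf k}\cong F_iE_i1_{\mathbf k}\oplus\bigoplus_{r=0}^{b-a-1}\mathcal O_\Delta\{b-a-1-2r\}.
$$
If $a\ge b$, use $\chi_Q$ instead. This proves (A3). ∎

## 4. The cone relation (A6)

The statement is symmetric in $i$ and $j$, so let $j=i+1$. Again put $a=k_i$ and $b=k_{i+1}$. We may assume that $Y(\mathbf k)\ne\emptyset$ and $a\ge1$, since otherwise all four composites vanish.

Let $W$ be the fibre product for $E_jE_i1_{\mathbf k}$. The intermediate chain is determined by the source $L$ and the target $L'$, so $W$ is a closed subscheme of $Y(\mathbf k)\times Y(\mathbf k+\alpha_i+\alpha_j)$.

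Over $B=Y(\mathbf k+\alpha_i)$, the scheme $W$ parametrizes a stable line $L_i/L_i'$ and a stable hyperplane $L_j'/L_i'$ in $M=L_j/L_i'$, which has rank $c=b+1$. Write these as maps
$$
\mathcal L_i\xrightarrow{v}M\xrightarrow{w}\mathcal L_j .
$$
Let $x$ and $y$ be the eigenvalues of $z$ on $\mathcal L_i$ and $\mathcal L_j$. Put $s=wv$, and define closed subschemes of $W$ by
$$
W_0=\{s=0\},\qquad W_1=\{x=y\}.
$$
The equation $s=0$ says that $L_i\subset L'_j$. So $W_0=Y(\dots,a-1,1,b-1,1,k_{i+2},\dots)$, which is the fibre product for $E_iE_j1_{\mathbf k}$. It is empty exactly when $b=0$.

We claim that $\dim W\le d$ and that the following sequences are exact:
$$
0\to\mathcal O_{W_0}\{-2\}\xrightarrow{x-y}\mathcal O_W\to\mathcal O_{W_1}\to0,\tag{3}
$$
$$
0\to\mathcal O_{W_1}\otimes\mathcal L_i\otimes\mathcal L_j^{-1}\xrightarrow{\ s\ }\mathcal O_W\to\mathcal O_{W_0}\to0.\tag{4}
$$

To check this, take $B=\mathfrak{gl}_c$. The equations of $W$ are $zv=xv$ and $wz=yw$. For nonzero $v$ and $w$, the linear map $z\mapsto(zv,wz)$ has kernel $\operatorname{Hom}(M/\mathbb Cv,\ker w)$, of dimension $(c-1)^2$. Its image therefore has dimension $2c-1$, and so is the whole hyperplane $\{(v',w'):wv'=w'v\}$. Thus $W$ is an affine bundle of rank $(c-1)^2$ over the hypersurface
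$$
\{(x-y)s=0\}\subset\mathbb A^2\times\mathbb P^{c-1}\times\mathbb P^{c-1}.
$$
Hence $\dim W=c^2$. On this hypersurface, each of $x-y$ and $s$ locally generates the annihilator of the other. By flatness the same holds on $W$, which proves the claim.

By (1),
$$
E_iE_j1_{\mathbf k}=\mathcal O_{W_0}\{a+b-2\},\qquad E_jE_i1_{\mathbf k}=\mathcal O_W\{a+b-1\}.
$$
Consequently:

- $\alpha$ is a map $\mathcal O_{W_0}\{-2\}\to\mathcal O_W$, tensored with $\mathcal L_j^{-1}[j]\{a+b-1-j\}$;
- $\beta$ is a map $\mathcal O_W\to\mathcal O_{W_0}$, tensored with $\mathcal L_i^{-1}[i]\{a+b-2-i\}$.

Any map $\mathcal O_{W_0}\{-2\}\to\mathcal O_W$ lands in the annihilator of $s$, so it factors through the injection in (3). Both Hom spaces are therefore the space of degree $0$ functions on $W_0$. This space is zero if $b=0$. Otherwise it is $\mathbb C$ by (A1), which is proved independently in §5.

Thus, up to nonzero scalars, $\alpha$ is the injection in (3) and $\beta$ is the surjection in (4). We obtain
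$$
\operatorname{Cone}(\alpha)\cong\mathcal O_{W_1}\otimes\mathcal L_j^{-1}[j]\{a+b-1-j\},
$$
$$
\operatorname{Cone}(\beta)\cong\mathcal O_{W_1}\otimes\mathcal L_j^{-1}[i+1]\{a+b-2-i\}.
$$
These agree because $j=i+1$. ∎

## 5. The remaining axioms

**(A1).** Since $\mathrm{ch}$ is proper, the non-equivariant Hom between two kernels is a finitely generated graded module over $\mathbb C[\mathbb A^N\times\mathbb A^N]$. The generators of this ring have positive degree. So the degree $0$ part of the module, which is the equivariant Hom, is finite dimensional.

Next, $\operatorname{Hom}(1_{\mathbf k},1_{\mathbf k}\{r\})$ is the degree $r$ part of $\Gamma(Y(\mathbf k),\mathcal O)$. For nonempty $Y(\mathbf k)$, this ring is a domain by Lemma 2, and it is finite over $\mathbb C[\mathbb A^N]$. Its grading is bounded below, so any element of negative degree is nilpotent, hence zero. Its degree $0$ part is a finite-dimensional domain over $\mathbb C$, hence equals $\mathbb C$.

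**(A2).** Put $a=k_i$, $b=k_{i+1}$ and $C=C_i(\mathbf k)$. Let $p_1$ and $p_2$ be the projections of $C$ to $Y(\mathbf k)$ and $Y(\mathbf k+\alpha_i)$. They are proper maps between smooth varieties of equal dimension. By Grothendieck duality, the left and right adjoints of the kernel $\mathcal O_C$ are the relative canonical bundles $\omega_{p_1}$ and $\omega_{p_2}$, placed on the transposed correspondence.

Let $\mathbb P\to Y(\mathbf k)$ be the bundle of line quotients $w:U\to\mathcal L$ of $U=L_i/L_{i-1}$. Then $C\subset\mathbb P\times\mathbb A^1$ is the zero scheme of the section $w(z-x)$ of $U^*\otimes\mathcal L\{2\}$. It has codimension $a$ by Lemma 2, so the adjunction formula gives
$$
\omega_{p_1}=\big(\det U\otimes\mathcal L^{-a}\{-2\}\big)\otimes\det\big(U^*\otimes\mathcal L\{2\}\big)=\mathcal O_C\{2a-2\}.
$$
The same calculation for the dual of the rank $b+1$ bundle $L_{i+1}/L_i'$ gives $\omega_{p_2}=\mathcal O_C\{2b\}$.

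So the left and right adjoints of $E_i1_{\mathbf k}=\mathcal O_C\{a-1\}$ are $\mathcal O_C\{a-1\}$ and $\mathcal O_C\{2b-a+1\}$. Since $1_{\mathbf k}F_i=\mathcal O_C\{b\}$, this is (A2).

**(A4).** In either order, the composite shrinks $L_i$ to $L_i'$ and enlarges $L_j$ to $L_j'$, each by one dimension. These operations are independent if $|i-j|>1$. For adjacent indices, both orders impose the same conditions:
$$
L_i'\subset L_i\subset L_j\subset L_j'\quad(j=i+1),\qquad L_j\subset L_j'\subset L_i'\subset L_i\quad(j=i-1).
$$
So in every case the two fibre products are the same space of chains $Y(\mathbf l)$, with the same maps to the source and target. In both orders the total shift is $k_i+k_{j+1}-2-\delta_{i,j+1}$. Now apply (1).

**(A5).** Assume $a=k_i\ge2$, since otherwise $E_iE_i1_{\mathbf k}=0$. The fibre product is the space $Y(\dots,a-2,1,1,k_{i+1},\dots)$ of chains with $L_i''\subset L_i'\subset L_i$. Forgetting $L_i'$ maps it to
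$$
C^{(2)}=Y(\dots,a-2,2,k_{i+1},\dots)\subset Y(\mathbf k)\times Y(\mathbf k+2\alpha_i).
$$
This map is $\pi_-$ for the adjacent entries $(2,0)$ of the sequence $(\dots,a-2,2,0,k_{i+1},\dots)$. In that case $Q=0$ and $\mathcal R=\mathcal O_{C^{(2)}}[x]$. So (1) and Proposition 4 give
$$
E_iE_i1_{\mathbf k}=\big(\mathcal O_{C^{(2)}}[x]/\chi\big)\{2a-3\}=\big(\mathcal O_{C^{(2)}}\cdot1\oplus\mathcal O_{C^{(2)}}\cdot x\big)\{2a-3\},
$$
where $\chi$ is monic quadratic and $x$ is the eigenvalue of $z$ on $L_i/L_i'$. With $E_i^{(2)}=\mathcal O_{C^{(2)}}\{2a-4\}$, the two summands are $E^{(2)}_i\{1\}$ and $E_i^{(2)}\{-1\}$.

The map $I\theta I$ is multiplication by the value of $\theta$ at the middle chain $L'$. By additivity of the trace,
$$
\theta(L')=\theta(L)+(\theta_{i+1}-\theta_i)x=\theta(L)+\langle\theta,\alpha_i\rangle x,
$$
and $\theta(L)$ is a function on $C^{(2)}$. So the component from the summand generated by $1$ to the summand generated by $x$ is $\langle\theta,\alpha_i\rangle\cdot\mathrm{id}$.

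By (A1) for $C^{(2)}$, every automorphism of the direct sum is triangular with scalar diagonal entries. Another choice of decomposition therefore only multiplies this component by a nonzero scalar.

**(A7) and (A8).** The kernel $1_{\mathbf k}$ is nonzero exactly when $\mathbf k$ has nonnegative entries with sum $N$. There are finitely many such $\mathbf k$, which gives (A7). For $i\ne j$, every entry of $\mathbf k$ and of $\mathbf k+\alpha_i+\alpha_j$ is at least the smaller of the corresponding entries of $\mathbf k+\alpha_i$ and $\mathbf k+\alpha_j$. This gives (A8). ∎

## 6. The Grothendieck group

Let $V_{\mathbf k}=K_0^{\mathbb C^\times}(Y(\mathbf k))\otimes_{\mathbb Z[q^{\pm1}]}\mathbb C(q)$ and $V=\bigoplus_{\mathbf k}V_{\mathbf k}$. We use three standard facts.

1. After tensoring with $\mathbb C(q)$, a smooth $\mathbb C^\times$-variety and its fixed locus have the same equivariant $K_0$ [Th].
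2. A smooth projective variety on which a torus acts with $f<\infty$ fixed points has a paving by $f$ affine spaces. Its $K_0$ is therefore free of rank $f$ [CG, §§2.4, 5.5].
3. Finite-dimensional $U_q(\mathfrak{sl}_n)$-modules of type 1 over $\mathbb C(q)$ are determined by their characters [Ja, Chapter 5].

The locus $Y(\mathbf k)^{\mathbb C^\times}$ is smooth and is closed in $\mathrm{ch}^{-1}(0)$. So it is projective, and its points satisfy $L_n\subset z^{-N}L_0$. The diagonal torus $T\subset GL_m$ acts on it. The monomials $z^{-r}e_s$ have distinct weights for $\mathbb C^\times\times T$, so the $T$-fixed points are the chains
$$
L_r=\bigoplus_{s=1}^m z^{-(\mu_{1s}+\dots+\mu_{rs})}\,\mathbb C[z]\,e_s,
$$
where $\mu$ is an $n\times m$ matrix of nonnegative integers with row sums $\mathbf k$. These matrices also index the monomials of weight $\mathbf k$ in $\mathrm{Sym}^N(\mathbb C^n\otimes\mathbb C^m)$. By facts 1 and 2, $V_{\mathbf k}$ has the dimension of that weight space.

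Let $K_i$ act on $V_{\mathbf k}$ by $q^{\langle\mathbf k,\alpha_i\rangle}$. By (A3) and (A4), the operators $E_i,F_i,K_i$ satisfy all the defining relations of $U_q(\mathfrak{sl}_n)$, except possibly the Serre relations.

As usual, the Serre relations follow from finite dimensionality. Consider the adjoint action of the $i$-th copy of $U_q(\mathfrak{sl}_2)$ on $\operatorname{End}V$:
$$
\operatorname{ad}(E_i)u=E_iu-K_iuK_i^{-1}E_i,\qquad \operatorname{ad}(F_i)u=(F_iu-uF_i)K_i .
$$
For $j\neq i$, the element $E_j$ is killed by $\operatorname{ad}(F_i)$ and has weight $\langle\alpha_i,\alpha_j\rangle$. Hence $\operatorname{ad}(E_i)^{1-\langle\alpha_i,\alpha_j\rangle}E_j=0$, which is the Serre relation. The relation for the $F$'s follows by the symmetry $E_i\leftrightarrow F_i$, $K_i\leftrightarrow K_i^{-1}$.

Thus $V$ is a $U_q(\mathfrak{sl}_n)$-module with the character of $\mathrm{Sym}^N(\mathbb C^n\otimes\mathbb C^m)$. Fact 3 completes the proof of Theorem 1. ∎
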